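# Non-formality of the odd-dimensional framed little balls operads via the Hopf invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Moriya's theorem that the rational chain operad of framed little $d$-balls is not formal as a non-symmetric operad for odd $d\ge5$. We evaluate an obstruction in arity three directly on configurations of balls, and find that it is the Hopf invariant of a map $S^{2d-3}\to SO(d)\to S^{d-1}$. The proof also covers $d=3$, and it extends to all coefficient fields of characteristic different from $2$.

## 1. Introduction

Operads in this paper are non-symmetric. A *weak equivalence* of chain operads is a morphism that is a quasi-isomorphism in each arity. A chain operad $O$ is *formal* if a zigzag of weak equivalences connects it to $H_*(O)$ with the zero differential. Let $f\mathcal D_d=\mathcal D_d\rtimes SO(d)$ be the framed little $d$-balls operad.

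**Theorem.** *Let $d\ge3$ be odd and let $K$ be a field of characteristic different from $2$. Then $C_*(f\mathcal D_d;K)$ is not formal as a non-symmetric operad.*

Sections 2–4 give the complete proof for $K=\mathbb Q$. Section 5 is needed only for other fields.

**Previous results.** I know of two proofs of non-formality.

* Moriya [M] proved the theorem for $K=\mathbb Q$ and odd $d\ge5$. He passes to the framed Kontsevich and choose-two operads and identifies an obstruction with a differential in a Bousfield–Kan spectral sequence. To show that this differential is nonzero he uses Salvatore's computation of two totalizations, Bousfield's convergence theorem, multiplicative formality of the choose-two operad, and the homology of $\Omega^2S^{d-1}$. A model structure on operads then transports the obstruction along weak equivalences.
* Khoroshkin and Willwacher [KW] proved non-formality over $\mathbb R$ for all odd $d\ge3$, in the setting of symmetric operads. They deduce it from their graph-complex model of $f\mathcal D_d$, which they construct using configuration space integrals and equivariant localization.

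For even $d$ the operad is formal over $\mathbb R$ [GS, Še, KW]. The formality of $f\mathcal D_d$ as an $\infty$-operad, proved in [BCH], is a different notion.

**What is new.** The obstruction cycle below is Moriya's, up to signs. It is a kind of Massey product, an interpretation that he credits to Turchin. The proofs that it obstructs formality and that it does not vanish are new.

* The first follows from the five lemma, once the cycle is read as an associator in a first-order deformation of the operad.
* The second is the evaluation of one cocycle on $S^{d-1}\times S^{d-1}$.

The proof uses no auxiliary topological operad, spectral sequence, model category, graph complex or formality theorem, and it does not need the homology operad to be computed. No result of [M] or [KW] is used. I have not found the non-symmetric statement for $d=3$, or the statement in odd characteristic, in the literature.

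Beyond basic algebraic topology, the rational proof uses two classical facts.

* **(Hopf; see [H, §4.B].)** For even $n\ge 2$, the Hopf invariant $\pi_{2n-1}(S^n)\to\mathbb Z$ is a nonzero homomorphism.
* **(Serre [S].)** The groups $\pi_{2i}(SO(n))$, $i\geq 1$, are finite.

A related observation is already known: for odd $d$, the action map $SO(d)\times S^{d-1}\to S^{d-1}$ is not formal in the sense of rational homotopy theory. See [I], which credits it to [KW], and the discussion of the Hopf map in [BCH].

**Conventions.** Throughout,
$$n=d-1\ \text{ is even},\qquad S=S^n\subset\mathbb R^d,\qquad G=SO(d).$$
Fix $e\in S$ and define $\pi:G\to S$ by $\pi(a)=ae$.

We use normalized singular chains with the Eilenberg–Zilber product; unnormalized chains give a weakly equivalent operad. A constant map therefore induces zero on chains and cochains of positive degree. The coboundary is $\delta\varphi=\varphi\circ\partial$.

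A cycle $g$ in $G$ is *primitive* if the diagonal sends $[g]$ to $[g]\times1+1\times[g]$. For a binary operation $x$ of degree $0$ we write
$$A(x)=x\circ_1x-x\circ_2x,$$
and we call $x$ *associative* if $A(x)=0$.

## 2. A consequence of formality

Let $O$ be a chain operad. For $b\in O(1)$ and $x\in O(r)$ put
$$D_bx=b\circ_1x-(-1)^{|b||x|}\sum_{i=1}^r x\circ_ib .$$
This is the usual inner derivation. It satisfies
$$D_b(x\circ_iy)=D_bx\circ_iy+(-1)^{|b||x|}x\circ_iD_by,\qquad \partial D_b-(-1)^{|b|}D_b\partial=D_{\partial b}.\tag{1}$$
The first identity holds because the two terms on the right with $b$ between $x$ and $y$ cancel. The second is the Leibniz rule.

**Lemma 1.** *Let $O$ be formal. Let $g\in O(1)$ be a cycle of odd degree and $\mu\in O(2)$ a cycle of degree $0$, such that $D_g\mu$ and $A(\mu)$ are boundaries. Then there are $h\in O(2)_{|g|+1}$ and $\xi\in O(3)_1$ with $\partial h=D_g\mu$ and $\partial\xi=A(\mu)$ for which*
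$$\omega=h\circ_1\mu+\mu\circ_1h-h\circ_2\mu-\mu\circ_2h+D_g\xi$$
*is a boundary.*

*Proof.* For any chain operad $O$ and any odd cycle $g\in O(1)$, let $t$ be a variable of even degree $-|g|-1$. Put
$$O^g=O[t]/(t^2),\qquad\text{with differential}\quad\partial_g=\partial-tD_g .$$
By (1), this is a $\mathbb Z$-graded chain operad, and setting $t=0$ is a morphism $O^g\to O$. Call the pair $([g],[\mu])$ *liftable* if $[\mu]$ is the image of an associative element of $H_0(O^g(2))$.

This condition does not depend on the representative $g$. Indeed, by (1), $1+tD_b$ is an isomorphism of chain operads $O^g\to O^{g+\partial b}$ that is the identity modulo $t$.

A weak equivalence $f:O\to P$ induces a weak equivalence $O^g\to P^{f(g)}$, by the five lemma applied to $0\to tO\to O^g\to O\to0$. So a pair is liftable if and only if its image under $f$ is liftable.

Under the hypotheses of the lemma, a zigzag of weak equivalences carries $([g],[\mu])$ to a pair $(g',\mu')$ in an operad with zero differential, where $D_{g'}\mu'=0$ and $A(\mu')=0$. That pair is liftable, because $\mu'$ is itself an associative $\partial_{g'}$-cycle. Hence $([g],[\mu])$ is liftable.

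Represent an associative lift by a $\partial_g$-cycle. Its constant term has the form $\mu+\partial y$. After subtracting $\partial_gy$ we may assume that the cycle is $\mu+th$. Being a cycle means that $\partial h=D_g\mu$. Being associative in homology means that $A(\mu+th)=\partial_g(\xi+t\zeta)$ for some $\xi$ and $\zeta$. The coefficients of $1$ and $t$ in this equation give $\partial\xi=A(\mu)$ and $\omega=\partial\zeta$. ∎

## 3. A cycle in the rotation group

Fix a cocycle $u\in C^n(S)$ representing the orientation class. Fix $w\in C^{2n-1}(S)$ with $\delta w=u\cup u$.

We recall the cochain formula for the Hopf invariant, which goes back to Whitehead [W] and Steenrod [St]. Let $Y$ have the homology of $S^{2n-1}$ over the coefficient field, and let $f:Y\to S$ have mapping cylinder $M$. The class $[u]$ has a unique lift $\bar u\in H^n(M,Y)$. By definition, $f$ has nonzero Hopf invariant if $\bar u^2\ne0$. In that case
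$$\langle\theta\cup f^*u-f^*w,\,[Y]\rangle\ne0\qquad\text{whenever }\ \delta\theta=f^*u.\tag{2}$$
To see this, pull $u$ and $w$ back to $M$ and extend $\theta$ to a cochain on $M$. Then $u-\delta\theta$ represents $\bar u$, so $\bar u^2=\bar u\cup[u]$ is represented by
$$(u-\delta\theta)\cup u=-\delta(\theta\cup u-w).$$
Thus the connecting map sends the class of the cocycle in (2) to $-\bar u^2\neq0$.

**Lemma 2.** *There are a cochain $\theta\in C^{n-1}(G)$ with $\delta\theta=\pi^*u$ and a primitive cycle $g\in C_{2n-1}(G)$ such that*
$$\langle\theta\cup\pi^*u-\pi^*w,\,g\rangle\ne0 .$$

*Proof for $K=\mathbb Q$.* The map $\pi$ is the oriented orthonormal frame bundle of $S$, so $\pi^*TS$ is trivial. The Euler class of $TS$ is $2[u]$. Hence $\pi^*[u]=0$, and $\theta$ exists.

In the exact sequence
$$\pi_{2n-1}(G)\to\pi_{2n-1}(S)\to\pi_{2n-2}(SO(n))$$
the last group is finite, and the middle group has an element of nonzero Hopf invariant. A nonzero multiple of that element therefore lifts to a map $\gamma:S^{2n-1}\to G$. Let $g$ be the image under $\gamma$ of a fundamental cycle. It is primitive because it is spherical. Now apply (2) to the map $\pi\gamma$ and the cochain $\gamma^*\theta$. ∎

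## 4. Proof of the theorem

Write $X=f\mathcal D_d$. A point of $X(r)$ is an $r$-tuple of self-embeddings of the open unit ball of $\mathbb R^d$, with disjoint images, of the form
$$z\mapsto c_i+\lambda_ia_iz,\qquad\lambda_i>0,\quad a_i\in G .$$
Operadic composition is composition of embeddings, and $G\subset X(1)$. Let $v_{ij}=(c_j-c_i)/|c_j-c_i|\in S$ be the direction from the $i$th centre to the $j$th. On $X(2)$ write $v=v_{12}$. The map
$$(v,a_1,a_2):X(2)\to S\times G\times G$$
is a homotopy equivalence, and $X(3)$ is path connected.

Take $\theta$ and $g$ from Lemma 2, and let
$$\mu=\bigl(z\mapsto z/5,\ \ z\mapsto e/2+z/5\bigr)\in X(2).$$
The first ball of $\mu$ is centred at the origin, so inserting $\mu$ into a ball leaves the first new centre at the old centre.

**Step 1: the hypotheses of Lemma 1.** The cycle $A(\mu)$ bounds because $X(3)$ is path connected. For $a\in G$, the map $(v,a_1,a_2)$ sends
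$$a\circ_1\mu\mapsto(\pi(a),a,a),\qquad\mu\circ_1a\mapsto(e,a,1),\qquad\mu\circ_2a\mapsto(e,1,a).\tag{3}$$
Since $g$ is primitive, the class of $D_g\mu=g\circ_1\mu-\mu\circ_1g-\mu\circ_2g$ is sent to $\pi_*[g]\times1\times1$. This is zero because $H_{2n-1}(S)=0$. So $D_g\mu$ bounds.

Suppose now that $C_*(X)$ is formal, and take $h$, $\xi$ and the boundary $\omega$ from Lemma 1. We push $\omega$ forward along
$$\Phi=(v_{12},v_{13}):X(3)\to S\times S .$$

**Step 2: the term $D_g\xi$ contributes a boundary.** Rotating a little ball does not move any centre. So $\Phi(y\circ_ia)=\Phi(y)$ is independent of $a\in G$, and $\Phi_*(\xi\circ_ig)=0$.

Also $\Phi(a\circ_1y)=a\,\Phi(y)$. Hence $\Phi_*D_g\xi$ is the image of $g\times\Phi_*\xi$ under the diagonal action of $G$ on $S\times S$.

The $1$-chain $\Phi_*\xi$ is a cycle, since $\Phi(\mu\circ_1\mu)=\Phi(\mu\circ_2\mu)=(e,e)$. It bounds because $H_1(S\times S)=0$. As $g$ is a cycle, $\Phi_*D_g\xi$ bounds too.

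**Step 3: three of the other four terms miss a point.** Let
$$U=(S\times S)\setminus\{(e,-e)\}.$$
A configuration is sent to $(e,-e)$ exactly when its centres lie on a line in the direction $e$, in the order $c_3,c_1,c_2$. Let $x\in X(2)$.

* In $x\circ_2\mu$ and in $\mu\circ_2x$, the centres $c_2,c_3$ lie in a ball that does not contain $c_1$. By convexity, $c_1$ is not between them.
* In $\mu\circ_1x$ we have $c_3=e/2$ and $|c_1|<1/5$, so $v_{13}\ne-e$.

Therefore
$$R=\Phi_*(\mu\circ_1h-h\circ_2\mu-\mu\circ_2h)$$
is a $2n$-chain in $U$.

The centres of $x\circ_1\mu$, in terms of the data of $x$, are $c_1$, $c_1+\lambda_1a_1e/2$ and $c_2$. So $\Phi(x\circ_1\mu)=F(x)$, where
$$F=(\pi a_1,\,v):X(2)\to S\times S .$$
Since $\Phi_*\omega$ and $\Phi_*D_g\xi$ are boundaries, we conclude that
$$F_*h+R\ \text{ is a boundary in }S\times S.\tag{4}$$

**Step 4: evaluation.** We evaluate the cocycle $u\times u=\mathrm{pr}_1^*u\cup\mathrm{pr}_2^*u$ on the two summands of (4).

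First, $F^*(u\times u)=\delta(a_1^*\theta\cup v^*u)$ and $\partial h=D_g\mu$. Hence
$$\langle u\times u,F_*h\rangle=\langle a_1^*\theta\cup v^*u,\,D_g\mu\rangle=\langle\theta\cup\pi^*u,\,g\rangle.\tag{5}$$
The last equality follows from (3), because $v$ is constant on $\mu\circ_1G$ and on $\mu\circ_2G$.

Next, define $\Delta,j:S\to U$ by $\Delta(y)=(y,y)$ and $j(y)=(y,e)$. By (4) and (3),
$$\partial R=-F_*D_g\mu=-\Delta_*\pi_*g+j_*\pi_*g .$$
Choose $b\in C_{2n}(S)$ with $\partial b=\pi_*g$. Then $R+\Delta_*b-j_*b$ is a $2n$-cycle in $U$. It bounds, because $U$ is a connected noncompact $2n$-manifold. Since $\Delta^*(u\times u)=\delta w$ and $j^*(u\times u)=0$, we get
$$\langle u\times u,R\rangle=-\langle\delta w,b\rangle=-\langle\pi^*w,g\rangle.\tag{6}$$

By (4), the sum of (5) and (6) is zero:
$$\langle\theta\cup\pi^*u-\pi^*w,\,g\rangle=0 .$$
This contradicts Lemma 2. Hence $C_*(X)$ is not formal. ∎

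**Remarks.**

1. Only arities $1$, $2$ and $3$ were used. The theorem therefore holds with or without the operation of arity $0$.
2. Moriya also proves non-formality for the framed Kontsevich and framed choose-two operads. The proof above applies to both. There the $v_{ij}$ are coordinates, the space of binary operations is $S\times G^2$, and $\mu=(e,1,1)$ is strictly associative. For $x=(v,a_1,a_2)$, the map $\Phi$ sends $x\circ_1\mu$ to $F(x)$. It sends $x\circ_2\mu$, $\mu\circ_1x$ and $\mu\circ_2x$ to the points $(v,v)$, $(v,e)$ and $(e,e)$ of $U$. This replaces the geometry in Step 3, and the other steps are unchanged.

## 5. Other coefficient fields

Rational coefficients were used only in the proof of Lemma 2. We now prove that lemma over any field $K$ with $2\neq0$, which completes the proof of the theorem. The spherical cycle is replaced by a cycle of plane rotations. Cycles of this kind go back to Pontryagin [P].

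Let $V$ be the unit tangent bundle of $S$, that is, the space of orthonormal pairs $(y,y')$ in $\mathbb R^d$. Fix a unit vector $e'\perp e$. Then $\pi=qp$, where
$$p:G\to V,\quad p(a)=(ae,ae'),\qquad\qquad q:V\to S,\quad q(y,y')=y .$$
The Euler class $2[u]$ is nonzero, so the Gysin sequence shows that $V$ has the $K$-homology of $S^{2n-1}$.

The mapping cylinder of $q$ is the tangent disc bundle. Its Thom class $\tau$ restricts to $2[u]$, so $\bar u=\tau/2$. By the Thom isomorphism, $\bar u^2=\frac12\tau\cup[u]\neq0$.

Choose $\theta_V$ with $\delta\theta_V=q^*u$, and put $\theta=p^*\theta_V$. By (2) applied to $q$, it suffices to find a primitive cycle $g$ with $p_*[g]=\pm2[V]$.

Let $Q$ be the manifold of oriented $2$-planes in $\mathbb R^d$. Define $\rho:S^1\times Q\to G$ by letting $\rho(\phi,P)$ rotate $P$ through the angle $\phi$ and fix $P^\perp$. Sending an oriented orthonormal basis $(p_1,p_2)$ to $[p_1+ip_2]$ identifies $Q$ with the smooth quadric $\sum z_k^2=0$ in $\mathbb{CP}^n$. So $S^1\times Q$ is a closed oriented manifold of dimension $2n-1$.

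Let $g$ be the image under $\rho$ of a fundamental cycle. It is primitive, because $\rho$ factors through the suspension $(S^1\times Q)/(\{0\}\times Q)$.

It remains to show that $p\rho$ has degree $\pm2$. By Sard's theorem, choose a regular value $(y,y')$ in the nonempty open set where $y-e$ and $y'-e'$ are linearly independent. Exactly one plane rotation takes $(e,e')$ to $(y,y')$:

* *Uniqueness.* Its plane must be spanned by $y-e$ and $y'-e'$. The condition $e\mapsto y\neq e$ then determines the rotation.
* *Existence.* Let $s_1$ be the reflection exchanging $e$ and $y$. By linear independence, $s_1e'\ne y'$. Let $s_2$ be the reflection exchanging $s_1e'$ and $y'$. It fixes $y$, which is orthogonal to both vectors. Then $s_2s_1$ is the required rotation.

Thus $(y,y')$ has exactly two preimages. They are exchanged by the involution $(\phi,P)\mapsto(-\phi,\bar P)$, where $\bar P$ is $P$ with the opposite orientation, and this involution leaves $\rho$ invariant.

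The map $P\mapsto\bar P$ is complex conjugation on a complex manifold of odd dimension $n-1$, so it reverses the orientation of $Q$. The involution therefore preserves the orientation of $S^1\times Q$. The two preimages count with the same sign, and the degree is $\pm2$. ∎
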